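\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\mor}{\mathrm{mor}(\mathcal{M}_f)}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Transport functions and principal bundles]{A short proof that transport functions classify principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
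We give a short proof of the theorem of Voigt and Stegemeyer that principal bundles over a closed manifold are classified by transport functions, i.e.\ by continuous functors from a Morse flow category to the structure group.
The bundle of a transport function is defined as an explicit quotient, and the isotopy between two transport functions for the same bundle is an explicit formula.
About the moduli spaces of broken flow lines we use only their compactness, and the structure group may be any topological group.
The proof also shows that the compatible sections needed in Stegemeyer's Morse model for associated bundles always exist.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A principal $G$-bundle over a sphere is determined by its clutching function, and the equator on which this function is defined is the space of gradient flow lines of the height function.
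For an arbitrary Morse function $f$ on a closed manifold $M$, the role of the equator is played by the \emph{flow category} $\mathcal{M}_f$ of Cohen, Jones and Segal \cite{CJS}.
Its objects are the critical points and its morphism spaces are the spaces $\Lb(x,y)$ of broken flow lines.
For recent work on how this category encodes the topology of $M$ we refer to Calle and Liu \cite{CL} and to Fourel \cite{Fou}.

The role of the clutching function is played by a \emph{transport function}.
This is a continuous map $\Phi\colon \mor=\bigsqcup_{x,y}\Lb(x,y)\to G$ such that
\begin{equation}\label{eq_transport}
   \Phi(v\circ w)=\Phi(v)\,\Phi(w)\qquad\text{for } v\in\Lb(x,z),\ w\in\Lb(z,y).
\end{equation}
Two transport functions are \emph{isotopic} if they are homotopic through transport functions.
Given elements $r_x\in G$ for $x\in\Crit(f)$, we write $\Phi^r$ for the transport function with $\Phi^r(u)=r_x\Phi(u)r_y^{-1}$ on $\Lb(x,y)$.
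In this article we prove the following.

\begin{TheoremA}[Theorems \ref{thm_bundle}, \ref{thm_transport} and \ref{thm_equivalence}]
Let $(M,f,X)$ be Morse data and let $G$ be any topological group.
\begin{enumerate}
\item Each transport function $\Phi$ determines a principal $G$-bundle $q_\Phi\colon E_\Phi\to M$.
Each principal $G$-bundle $q\colon E\to M$ gives rise to a transport function $\Phi_q$, and $E_{\Phi_q}\cong E$.
\item We have $E_\Phi\cong E_\Psi$ if and only if $\Psi$ is isotopic to $\Phi^r$ for some $r$.
For path-connected $G$ this holds if and only if $\Psi$ is isotopic to $\Phi$, so that $\Phi\mapsto E_\Phi$ is a bijection from isotopy classes of transport functions to isomorphism classes of principal $G$-bundles over $M$.
\end{enumerate}
\end{TheoremA}

For metrizable $G$ this is due to Stegemeyer \cite[Theorem A and Section 3.4]{Ste}, who completes and extends a construction sketched by Voigt \cite{Voi}.
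We know Voigt's thesis only through \cite{Ste}, and we know of no other proof.
The proof in \cite{Ste} chooses collars in the manifolds with corners $\Lb(x,y)$ and uses them to build a system of separation functions and a contractible open cover of $M$.
It then passes between cocycles and transport functions through two kinds of pre-transport functions and two recursively defined isotopies of cocycles.

Our proof needs none of these objects.
We work with the compact space $W$ of \emph{rays}, i.e.\ of broken flow lines that start at a critical point and stop anywhere.
The bundle $E_\Phi$ is a quotient of $G\times W$, and its local triviality follows by looking at a highest point where a chart might fail to exist.
The function $\Phi_q$ is obtained by transporting along a flow line from one critical level to the next.
Two transport functions for the same bundle are joined by switching from one to the other at height $t$ and letting $t$ vary.

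The two directions are linked by \emph{compatible sections}, which are certain lifts $W\to E$ of the endpoint map.
They are introduced in \cite[Section 5]{Ste} for a different purpose, namely to adapt a fibration theorem of Barraud, Damian, Humili\`ere and Oancea \cite[Theorem 7.2]{BDHO}.
Their existence is a hypothesis of \cite[Theorem B]{Ste}.
It is verified there for smooth bundles with connected Lie structure group and left open in general.
Along the way we settle this point.

\begin{TheoremB}[Theorem \ref{thm_bundle} and Corollary \ref{cor_sections}]
A principal $G$-bundle over $M$ admits compatible sections for a transport function $\Phi$ if and only if it is isomorphic to $E_\Phi$.
\end{TheoremB}

Several ingredients are borrowed.
The quotient $E_\Phi$ imitates the reconstruction of a bundle from its holonomy, see Milnor \cite{Mil} and Barrett \cite{Bar}.
There the charts come from locally continuous choices of paths, which are not available for rays; compare the gap in \cite{CJS} pointed out in \cite{CL}.
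Our substitute, Proposition \ref{prop_gauges}, is modelled on the descent of a bundle to a quotient by means of a trivialization over the collapsed set \cite[\S1.4]{Ati}.
The parametrization of flow lines by height is taken from \cite{CJS}, and Theorem \ref{thm_transport} uses an equivariant regular lifting function in the sense of Hurewicz \cite{Hur}.
The passage from $\Phi^r$ to $\Phi$ for path-connected $G$ is the same as in \cite{Ste}.

\medskip
Section \ref{sec_prelim} states the standard facts that we quote and introduces rays.
Section \ref{sec_main} contains the whole proof of Theorem A and uses no result of \cite{Ste}.
In Section \ref{sec_comparison} we check that $E_\Phi$ is the bundle constructed in \cite{Ste} and we draw two consequences.

\section{Preliminaries}\label{sec_prelim}

\subsection{Flow lines and rays}

\emph{Morse data} $(M,f,X)$ consist of a closed manifold $M$, a Morse function $f$ and a negative pseudo-gradient $X$ satisfying the Smale condition.
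Thus $df(X)<0$ away from $\Crit(f)$, and near $\Crit(f)$ the field $X$ is the negative gradient of $f$ for some metric.
A \emph{flow line} is an element of some $\Lb(x,y)$, broken or not, and $v\circ w$ runs first through $v$ and then through $w$.
The space $\Lb(x,x)$ consists of the constant flow line, which we denote by $x$.

We regard $u\in\Lb(x,y)$ as a continuous map $u\colon\R\to M$.
For $f(y)\le s\le f(x)$ we let $u(s)$ be the point of $u$ at height $f=s$, and we put $u(s)=x$ for $s\geq f(x)$ and $u(s)=y$ for $s\leq f(y)$.
We quote two standard facts, see \cite[\S\S2.1 and 3.2]{AD} and, for the comparison of the usual topologies on $\Lb(x,y)$, \cite[\S2.2 and appendix]{CL}.
\begin{enumerate}
\item[(M1)] The space $\Lb(x,y)$ is compact and its topology is that of uniform convergence of the maps $u\colon \R\to M$.
\item[(M2)] Every trajectory of $X$ converges to a critical point in both directions, and the stable manifolds $W^s(y)$ are embedded submanifolds of $M$.
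\end{enumerate}

The \emph{truncation} of a map $a\colon\R\to M$ at height $t$ is $a^t(s)=a(\max\{s,t\})$.
A \emph{ray} is a truncated flow line, and
\[ W=\{u^t \mid u\in\mor,\ t\in\R\} \]
is the space of rays with the topology of uniform convergence.
Rays are determined by their restrictions to $J=[\min f,\max f]$, and $(a,t)\mapsto a^t$ is a continuous map $W\times \R\to W$.
The space $W$ is the image of $\mor\times J$, so it is compact by (M1).

A ray $a$ \emph{starts} at the critical point $\alpha(a)=a(\max f)$ and \emph{ends} at $g(a)=a(\min f)$.
The map $\alpha$ is locally constant, the map $g\colon W\to M$ is continuous, and $g(a^t)=a(t)$.
The rays that end at critical points are exactly the flow lines.
For $U\subseteq M$ we put $W_U=g^{-1}(U)$.

If a flow line $u$ ends at the point $z$ where a ray $a$ starts, then the concatenation $u\circ a$ is a ray with the same endpoint as $a$, and
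\begin{equation}\label{eq_truncation}
   (u\circ a)^t=\begin{cases} u^t, & t\ge f(z),\\ u\circ a^t, & t\le f(z).\end{cases}
\end{equation}
For a regular point $p$, let $a_p$ be the ray that follows the trajectory of $p$ from its backward limit down to $p$.
For a critical point $p$, let $a_p$ be the constant ray.
In both cases every ray ending at $p$ has the form $u\circ a_p$.

\subsection{Principal bundles}

As in \cite{Ste}, principal bundles are locally trivial and $G$ acts on the left.
The neutral element is $e$, and $I=[0,1]$.
Two facts are evident in local trivializations.
First, for points $\xi,\xi'$ in a common fibre, the element $h\in G$ with $\xi'=h\xi$ depends continuously on $(\xi,\xi')$.
Second, a continuous equivariant map of principal bundles covering the identity is an isomorphism.
We also use that a $G$-valued cocycle determines a principal bundle up to isomorphism, and homotopy invariance in the following form \cite[Chapter 4, \S9]{Hus}.
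\begin{enumerate}
\item[(H)] If $E\to B$ is a principal $G$-bundle over a paracompact Hausdorff space and $h_0,h_1\colon Y\to B$ are homotopic, then $h_0^*E\cong h_1^*E$.
\end{enumerate}

\section{Transport functions and principal bundles}\label{sec_main}

Throughout this section we fix Morse data $(M,f,X)$ and a topological group $G$.
By \eqref{eq_transport}, a transport function sends constant flow lines to $e$.

\begin{definition}\label{def_compatible}
Let $\Phi$ be a transport function, let $U\subseteq M$ be open and let $Y$ be a left $G$-space.
A continuous map $\phi\colon W_U\to Y$ is \emph{$\Phi$-compatible} if
\[ \phi(u\circ a)=\Phi(u)\,\phi(a) \]
for all $a\in W_U$ and all flow lines $u$ ending at $\alpha(a)$.
\begin{enumerate}
\item A \emph{gauge} over $U$ is a $\Phi$-compatible map $k\colon W_U\to G$, where $G$ acts on itself by left multiplication.
\item A \emph{compatible section} of a principal bundle $q\colon E\to M$ is a $\Phi$-compatible map $\phi\colon W\to E$ with $q\circ\phi=g$.
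\end{enumerate}
\end{definition}

\subsection{The bundle of a transport function}

Given a transport function $\Phi$, let $E_\Phi$ be the quotient space of $G\times W$ by the equivalence relation generated by
\[ (h,u\circ a)\sim(h\,\Phi(u),a). \]
We set $q_\Phi[h,a]=g(a)$ and $h'[h,a]=[h'h,a]$.
Note that $[e,u\circ a]=\Phi(u)[e,a]$.
Gauges provide charts for $E_\Phi$.

\begin{lemma}\label{lem_chart}
If $k$ is a gauge over $U$, then
\[ \theta_k\colon E_\Phi|_U\to G\times U,\qquad [h,a]\mapsto (h\,k(a),g(a)), \]
is an equivariant homeomorphism.
\end{lemma}

\begin{proof}
The map is well defined because $k$ is compatible, and it is continuous and equivariant.
It is bijective because every point over $p$ can be written as $[h,a_p]$.
Its composition with the quotient map $G\times W_U\to E_\Phi|_U$ is the homeomorphism $(h,a)\mapsto(hk(a),a)$ followed by $\mathrm{id}_G\times g$.
Since $W$ is compact, $g\colon W_U\to U$ is proper, so $\mathrm{id}_G\times g$ is closed.
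Hence $\theta_k$ is closed.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop_gauges}
For every transport function $\Phi$, each point of $M$ has an open neighbourhood over which there is a gauge.
\end{prop}

\begin{proof}
The points without such a neighbourhood form a compact set.
Suppose that it is not empty, and let $p$ be a point of it at which $f$ is largest.
By Lemma \ref{lem_chart}, $E_\Phi$ is a principal bundle over the open set $M'=\{f>f(p)\}$.
Choose $b>f(p)$ such that $(f(p),b]$ contains no critical value.
Then every non-constant ray ending at $p$ starts above height $b$.
Let $\Sigma\subseteq M'$ be the set of points at which these rays cross the level $f^{-1}(b)$.

\smallskip
\emph{Step 1: a section $\sigma$ of $E_\Phi$ over $\Sigma$.}
If $p$ is regular, then $\Sigma$ is the single point $a_p(b)$ and we choose $\sigma$ arbitrarily.
If $p$ is critical, then $\Sigma=W^s(p)\cap f^{-1}(b)$.
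This is a regular level set of $f|_{W^s(p)}$, hence a submanifold, possibly empty.
Let $K=\bigsqcup_{x\ne p}\Lb(x,p)$ and define
\begin{equation}\label{eq_sigma}
   \sigma(u(b))=[\Phi(u)^{-1},u^b]\qquad\text{for } u\in K.
\end{equation}
To see that this is well defined, write $u=v\circ w$ with $w$ unbroken and non-constant.
Then $w$ starts above height $b$, so it is determined by the point $w(b)=u(b)$, and
\[ [\Phi(u)^{-1},u^b]=[\Phi(w)^{-1}\Phi(v)^{-1},v\circ w^b]=[\Phi(w)^{-1},w^b]. \]
As $K$ is compact, so is $\Sigma$, and $K\to\Sigma$, $u\mapsto u(b)$, is a quotient map.
Hence $\sigma$ is continuous.

\smallskip
\emph{Step 2: a gauge near $\Sigma$.}
Let $V\subseteq M'$ be an open tubular neighbourhood of $\Sigma$ with projection $\pi\colon V\to\Sigma$.
By (H) we have $E_\Phi|_V\cong\pi^*(E_\Phi|_\Sigma)$, and this bundle is trivial by Step 1.
In a trivialization $\sigma$ is a map $\Sigma\to G$, so composing with $\pi$ extends it to a section $\sigma$ over $V$.
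The equation
\[ [e,a]=k_0(a)\,\sigma(g(a)) \]
now defines a gauge $k_0$ over $V$.
If $p$ is critical, then \eqref{eq_sigma} says that
\begin{equation}\label{eq_normalized}
   k_0(u^b)=\Phi(u)\qquad\text{for } u\in K.
\end{equation}

\smallskip
\emph{Step 3: a gauge near $p$.}
The subsets
\[ O_0=\{a \mid \alpha(a)=p\},\qquad O_1=\{a \mid f(\alpha(a))>b,\ a(b)\in V\} \]
of $W$ are open and disjoint, and $O_0$ is empty if $p$ is regular.
Their union contains $g^{-1}(p)$.
Since $W$ is compact, $U=M\smallsetminus g\bigl(W\smallsetminus(O_0\cup O_1)\bigr)$ is an open neighbourhood of $p$, and $W_U\subseteq O_0\cup O_1$.
Define a continuous map $k\colon W_U\to G$ by
\[ k(a)=\begin{cases} e, & a\in O_0,\\ k_0(a^b), & a\in O_1.\end{cases} \]
Let $a\in W_U$ and let $u$ be a non-constant flow line ending at $\alpha(a)$.
The ray $u\circ a$ lies in $W_U$ and starts above height $b$, so it lies in $O_1$.
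If $a\in O_1$, then \eqref{eq_truncation} gives $k(u\circ a)=k_0(u\circ a^b)=\Phi(u)k(a)$.
If $a\in O_0$, then \eqref{eq_truncation} and \eqref{eq_normalized} give $k(u\circ a)=k_0(u^b)=\Phi(u)=\Phi(u)k(a)$.
So $k$ is a gauge over $U$, contrary to the choice of $p$.
\end{proof}

\begin{theorem}\label{thm_bundle}
For every transport function $\Phi$, the map $q_\Phi\colon E_\Phi\to M$ is a principal $G$-bundle.
A principal $G$-bundle $E\to M$ has a $\Phi$-compatible section if and only if $E\cong E_\Phi$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem_chart} together with Proposition \ref{prop_gauges}.
The map $a\mapsto[e,a]$ is a compatible section of $E_\Phi$.
Conversely, if $\phi$ is a compatible section of $E$, then $[h,a]\mapsto h\phi(a)$ is a continuous equivariant map $E_\Phi\to E$ over $M$, and hence an isomorphism.
\end{proof}

\subsection{The transport function of a bundle}

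Let $q\colon E\to M$ be a principal $G$-bundle and choose a point $\xi_x\in E_x$ for each $x\in\Crit(f)$.
By a \emph{transport along rays} we mean a family of equivariant maps $P_a\colon E_{\alpha(a)}\to E_{g(a)}$, $a\in W$, such that $P_a\xi$ is continuous in $(a,\xi)$ and $P_{u\circ a}=P_aP_u$.

\begin{theorem}\label{thm_transport}
Every principal $G$-bundle $q\colon E\to M$ has a transport along rays.
For any such transport, the equation
\begin{equation}\label{eq_phi_q}
   P_u\xi_x=\Phi_q(u)\,\xi_y,\qquad u\in\Lb(x,y),
\end{equation}
defines a transport function $\Phi_q$, and $E_{\Phi_q}\cong E$.
\end{theorem}

\begin{proof}
The evaluation maps $\mathrm{ev}_0,\mathrm{ev}_1\colon C(I,M)\to M$ on the path space are homotopic.
By (H) there is an isomorphism $\mathrm{ev}_0^*E\to\mathrm{ev}_1^*E$, that is, a continuous family of equivariant bijections $T_\gamma\colon E_{\gamma(0)}\to E_{\gamma(1)}$.
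We replace $T_\gamma$ by $T_\gamma T_{\gamma(0)}^{-1}$, where $\gamma(0)$ stands for the constant path.
Then $T_\gamma$ is the identity for every constant path $\gamma$.

Let $c_0>\dots>c_m$ be the critical values.
Cut a ray $a$ into the paths $a_i(s)=a((1-s)c_{i-1}+sc_i)$, $s\in I$, and put
\[ P_a=T_{a_m}\cdots T_{a_1}\colon E_{\alpha(a)}\to E_{g(a)}. \]
This is continuous in $a$.
Suppose that $u$ ends at $\alpha(a)$ and that $f(\alpha(a))=c_j$.
For $i\le j$ we have $(u\circ a)_i=u_i$ and $a_i$ is constant, while for $i>j$ we have $(u\circ a)_i=a_i$ and $u_i$ is constant.
Hence $P_{u\circ a}=P_aP_u$.

Now let $P$ be any transport along rays.
Then $\Phi_q$ and $\phi(a)=P_a\xi_{\alpha(a)}$ are continuous, and for $u\in\Lb(x,z)$ and $\alpha(a)=z$ we have
\[ \phi(u\circ a)=P_aP_u\xi_x=P_a(\Phi_q(u)\xi_z)=\Phi_q(u)\,\phi(a). \]
Taking for $a$ a flow line shows that $\Phi_q$ satisfies \eqref{eq_transport}.
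Thus $\Phi_q$ is a transport function and $\phi$ is a compatible section, so $E\cong E_{\Phi_q}$ by Theorem \ref{thm_bundle}.
\end{proof}

\subsection{Isotopies of transport functions}

It remains to decide when two transport functions give the same bundle.

\begin{theorem}\label{thm_equivalence}
Let $\Phi$ and $\Psi$ be transport functions.
\begin{enumerate}
\item If $\Psi=\Phi^r$, or if $\Psi$ is isotopic to $\Phi$, then $E_\Phi\cong E_\Psi$.
\item If $E_\Phi\cong E_\Psi$, then $\Psi$ is isotopic to $\Phi^r$ for some $r$.
If moreover $G$ is path-connected, then $\Psi$ is isotopic to $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $a\mapsto [r_{\alpha(a)},a]$ is a $\Phi^r$-compatible section of $E_\Phi$, so $E_{\Phi^r}\cong E_\Phi$ by Theorem \ref{thm_bundle}.

An isotopy $(\Phi_\tau)_{\tau\in I}$ from $\Phi$ to $\Psi$ is a transport function with values in the topological group $C(I,G)$ with the compact-open topology.
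Proposition \ref{prop_gauges}, applied to this group, gives gauges $k_i\colon W_{U_i}\to C(I,G)$ over an open cover $\{U_i\}$ of $M$.
The charts of Lemma \ref{lem_chart} satisfy
\[ \theta_{k_j}\theta_{k_i}^{-1}(h,p)=(h\,\eta_{ji}(p),p),\qquad \eta_{ji}(p)=k_i(a_p)^{-1}k_j(a_p). \]
So the $\eta_{ji}$ are continuous and form a cocycle with values in $C(I,G)$.
This is the same as a $G$-valued cocycle on the cover $\{U_i\times I\}$, and it defines a principal $G$-bundle over $M\times I$.
Evaluation at $\tau$ turns the $k_i$ into gauges for $\Phi_\tau$, so this bundle restricts to $E_{\Phi_\tau}$ over $M\times\{\tau\}$.
By (H) we get $E_\Phi\cong E_\Psi$.

(2) By Theorem \ref{thm_bundle} the bundle $E_\Phi$ has a $\Phi$-compatible section $\phi$ and a $\Psi$-compatible section $\psi$.
Write $\psi(a)=\kappa(a)\phi(a)$ with $\kappa\colon W\to G$ continuous.
The two compatibility conditions give
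\begin{equation}\label{eq_intertwine}
   \kappa(u\circ a)\,\Phi(u)=\Psi(u)\,\kappa(a).
\end{equation}
For $t\in J$ and $u\in\Lb(x,y)$ define
\[ H_t(u)=\kappa(u^t)\,\Phi(u)\,\kappa(y)^{-1}. \]
This is continuous in $(u,t)$.
If $t\le f(y)$, then $u^t=u$, and \eqref{eq_intertwine} with $a=y$ shows that $H_t(u)=\Psi(u)$.
If $t\ge f(x)$, then $u^t=x$ and $H_t(u)=\Phi^r(u)$, where $r_z=\kappa(z)$ for $z\in\Crit(f)$.
So $H$ is a homotopy from $\Psi$ to $\Phi^r$.

To check \eqref{eq_transport}, let $v\in\Lb(x,z)$ and $w\in\Lb(z,y)$.
By \eqref{eq_truncation} and \eqref{eq_intertwine},
\[
H_t(v\circ w)=
\begin{cases}
  \kappa(v^t)\,\Phi(v)\Phi(w)\,\kappa(y)^{-1}=H_t(v)\,\Phi^r(w), & t\ge f(z),\\[2pt]
  \kappa(v\circ w^t)\,\Phi(v)\Phi(w)\,\kappa(y)^{-1}=\Psi(v)\,H_t(w), & t\le f(z).
\end{cases}
\]
In the first case $\Phi^r(w)=H_t(w)$, and in the second case $\Psi(v)=H_t(v)$.
Hence $H$ is an isotopy.
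Finally, if $G$ is path-connected, then moving each $r_x$ to $e$ along a path gives an isotopy from $\Phi^r$ to $\Phi$.
\end{proof}

The map $\Phi\mapsto E_\Phi$ is therefore well defined on isotopy classes.
It is surjective by Theorem \ref{thm_transport}, and for path-connected $G$ it is injective by Theorem \ref{thm_equivalence}.
This completes the proof of Theorem A.

\begin{remark}
The Smale condition was not used.
Facts (M1) and (M2) hold for the negative gradient of $f$ with respect to any Riemannian metric \cite[\S2]{CL}, and hence so does Theorem A.
In this generality the classifying space of $\mathcal{M}_f$ need not be weakly equivalent to $M$, by an example of Calle and Liu \cite{CL}.
\end{remark}

\section{Cocycles, compatible sections and connections}\label{sec_comparison}

We first identify $E_\Phi$ with the bundle that is assigned to $\Phi$ in \cite{Ste}.

\begin{lemma}\label{lem_flat}
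Let $\{V_x\}_{x\in\Crit(f)}$ be an open cover of $M$ with $x\in V_x$, and let $E$ be a principal bundle with charts $\theta_x\colon E|_{V_x}\to G\times V_x$.
Write $\theta_y\theta_x^{-1}(h,p)=(h\,\eta_{yx}(p),p)$ and assume that the $\eta_{yx}$ are locally constant along every flow line.
Cut $u\in\Lb(x,y)$ at points $p_1,\dots,p_\ell$ into consecutive arcs lying in $V_{z_0},\dots,V_{z_\ell}$, where $z_0=x$ and $z_\ell=y$.
Then
\begin{equation}\label{eq_product}
   \Phi(u)=\eta_{z_1z_0}(p_1)\cdots\eta_{z_\ell z_{\ell-1}}(p_\ell)
\end{equation}
does not depend on the choices and defines a transport function with $E_\Phi\cong E$.
\end{lemma}

\begin{proof}
Call a lift of a ray horizontal if its $G$-coordinate in each chart is locally constant.
By assumption this condition is consistent on overlaps, so every ray $a$ has a unique horizontal lift starting at a given $\xi\in E_{\alpha(a)}$.
Let $P_a\xi$ be its endpoint.
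Uniqueness gives equivariance and $P_{u\circ a}=P_aP_u$.
In charts, $P_a$ is right multiplication by a product as in \eqref{eq_product}.
This product is continuous in $a$, since a subdivision of $J$ that works for $a$ works for all nearby rays.
Now apply Theorem \ref{thm_transport} with $\xi_x=\theta_x^{-1}(e,x)$.
\end{proof}

In \cite[Section 3.3]{Ste} the bundle of $\Phi$ is defined by a cocycle on such a cover.
By construction its value at a point $u(s)$ does not depend on $s$, and $\Phi$ is recovered from it by \eqref{eq_product}, see \cite[Section 3.4]{Ste}.
So that bundle is isomorphic to $E_\Phi$, and the phrase ``$\Phi$ is a transport function for $E$'' has the same meaning in both articles.

\begin{cor}\label{cor_sections}
Every transport function for a principal bundle $E\to M$ admits compatible sections in the sense of \cite[Section 5]{Ste}.
Hence \cite[Theorem B]{Ste}, which computes the homology of an associated bundle $F\times_GE$ from a Morse complex twisted by $\Phi$, holds without the hypothesis that they exist.
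\end{cor}

\begin{proof}
The points of the compactified unstable manifold $\overline{W}^u(x)$ are the rays starting at $x$, and its topology is given by the Hausdorff distance of their images \cite[\S2.1]{Weh}.
The identity map $\alpha^{-1}(x)\to\overline{W}^u(x)$ is thus a continuous bijection from a compact space to a metric space, and so a homeomorphism.
Under this identification, the compatible sections of \cite{Ste} are the restrictions to the sets $\alpha^{-1}(x)$ of a compatible section in the sense of Definition \ref{def_compatible}.
They exist by Theorem \ref{thm_bundle}.
\end{proof}

Lastly, we recover \cite[Theorem C]{Ste}.

\begin{cor}
Let $G$ be a Lie group and let $E\to M$ be a smooth principal $G$-bundle with connection $\omega$.
Define $\Phi^\omega$ by \eqref{eq_phi_q}, with $P$ the parallel transport of $\omega$.
Then $E_{\Phi^\omega}\cong E$, and every transport function for $E$ is isotopic to $(\Phi^\omega)^r$ for some $r$.
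\end{cor}

\begin{proof}
By Theorems \ref{thm_transport} and \ref{thm_equivalence} we only have to see that parallel transport along rays is defined and continuous.
At regular heights between its two ends a ray satisfies $\dot a=X/df(X)$.
At small distance $d$ from a critical point $z$ we have $|X|=O(d)$ and $|f-f(z)|=O(d^2)$, while $|df(X)|\ge c\,d^2$ for some $c>0$.
Hence
\[ |\dot a(s)|\le C\,\mathrm{dist}\bigl(s,f(\Crit(f))\bigr)^{-1/2} \]
with $C$ independent of $a$, and the right-hand side is integrable over $J$.
So rays are absolutely continuous, and if $a_n\to a$ in $W$, then $\dot a_n\to\dot a$ in $L^1$ by dominated convergence.
By Gronwall's inequality in local trivializations, the horizontal lifts converge as well.
\end{proof}

\end{document}
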